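\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\Sn}{\widehat\Sigma_n}
\newcommand{\Gn}{\widehat G_n}
\newcommand{\Qn}{\widehat Q_n}
\newcommand{\Kn}{\widehat K_n}
\newcommand{\Pn}{\widehat{\mathbb P}_n}
\newcommand{\dn}{\widehat\delta_{n,\alpha}}
\newcommand{\Up}{U_{\star,\perp}}

\title{\bf A Short Proof of the Central Limit Theorem for Distributionally Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
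We give a short proof of the Grassmannian central limit theorem of Xu, Wood and Yang for principal component analysis with a data-adaptive Wasserstein geometry. The fitted subspace is shown to be exactly invariant under a rank-one update of the sample covariance matrix. In local coordinates this is a single matrix equation, which yields the root-$n$ rate, the Gaussian fluctuation and the Wasserstein-induced drift at once. No uniform expansion of the objective and no preliminary rate bound is needed. The theorem is proved at full strength, with a random transport matrix, the plug-in radius and finite fourth moments. We also give a short derivation of the limit law behind the radius, by exhibiting the optimal transport map of the profile problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Principal component analysis (PCA) estimates a low-dimensional subspace by minimising the empirical reconstruction error $\tr(\Sn Q)$, where $\Sn$ is the sample covariance matrix and $Q$ projects onto the discarded directions. In fixed dimension its limit theory is classical \citep{anderson,tyler}. That theory is comparatively easy because the fitted subspace is invariant under $\Sn$, so that one can study a matrix equation in place of a minimisation problem.

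Distributionally robust optimisation (DRO) replaces an empirical risk by its largest value over a set of nearby distributions. For Wasserstein balls, \citet{bkm} choose the radius by robust Wasserstein profile inference (RWPI). \citet{bms} show that a radius of order $n^{-1/2}$ shifts the mean of the Gaussian limit, as happens for the penalised estimators of \citet{knight}. Their theorem concerns the exact minimax estimator for a convex loss on a convex parameter set, with a fixed transport cost.

The work closest to ours is \citet{xwy}, henceforth XWY, who introduced the estimator studied here and proved its central limit theorem. The estimator minimises a square-root reconstruction error plus a largest-eigenvalue penalty, and both the transport matrix and the radius depend on the data. Their proof establishes consistency, expands the two terms of the objective uniformly on $n^{-1/2}$-neighbourhoods, proves the root-$n$ rate by a separate quadratic lower bound, and then transfers the limit from the objective to its minimiser by strong convexity. We know of no other proof.

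This paper shows that, once consistency is known, the classical route is still open. The fitted subspace is invariant under $\Sn$ plus a matrix of rank one and of size $O_p(n^{-1/2})$. That matrix depends on the estimator, but after multiplication by $\sqrt n$ it converges by consistency alone. Our contributions fall under two headings.

\begin{enumerate}[label=(\roman*)]
\item \textit{Theory}. We prove the central limit theorem of XWY, including its consistency and rate statements (their Theorems 6--8), in three short steps. One equation, \eqref{eq:riccati} below, replaces the uniform expansions, the rate argument and the transfer argument.
\item \textit{Calibration}. The central limit theorem needs only the convergence of the rescaled radius, which we obtain from the continuous mapping theorem. Separately, we reprove the limit law of the profile statistic (their Theorem 3) by solving the transport problem exactly. This replaces their linearisation, fixed-point correction, Dirac approximation and comparison of metrics.
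\end{enumerate}

The individual devices are known. The inequality used for consistency is the curvature lemma of \citet{vulei}; see also \citet{reiss}. First-order conditions on the Grassmannian are standard \citep{edelman} and lead to eigenvector-dependent eigenvalue problems, whose perturbation theory is studied by \citet{cai}. A similar reduction to an adjusted covariance matrix is obtained for fair PCA, through minimax duality, by \citet{xyw}. The description of an invariant subspace by a Riccati equation follows \citet{stewart}. Lagrange multipliers for Wasserstein projections onto moment constraints appear in \citet{bkm} and \citet{monteiro}. What we add is their combination for this estimator, and we prove each of these ingredients in the form needed.

We write $\langle A,B\rangle_F=\tr(A^\top B)$, with norm $\|\cdot\|_F$, and $\vect$ stacks columns. The symbols $\pto$ and $\Rightarrow$ denote convergence in probability and in distribution. Dimensions are fixed. An object defined only on an event of probability tending to one may be given any value off that event.

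Section~\ref{sec:form} recalls the criterion and Section~\ref{sec:cal} treats the radius. Section~\ref{sec:theory} states the main theorem, and Section~\ref{sec:disc} concludes. Complete proofs follow in the supplementary material.

\section{The weighted Wasserstein criterion}\label{sec:form}

Given observations $X_1,\ldots,X_n\in\R^p$, let $\Pn$ be their empirical law and put $\Sn:=n^{-1}\sum_iX_iX_i^\top$. Fix $1\le r<p$, set $s:=p-r$, and let $\mathcal G_s$ be the set of orthogonal projectors of rank $s$. For a positive definite matrix $G$, write $\|x\|_G^2:=x^\top Gx$, and let $W_{2,G}^2(\mu,\nu)$ be the infimum of $\E\|Y-X\|_G^2$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.

The robust risk and the surrogate criterion of XWY are
\begin{align*}
\Phi_{n,\delta}^G(Q)&:=\sup\{\E_{Y\sim\mathbb P}\|QY\|_2^2:\ W_{2,G}(\mathbb P,\Pn)\le\delta\},\\
\mathcal J_{n,\delta}^G(Q)&:=\sqrt{\tr(\Sn Q)}+\delta\sqrt{\rho_G(Q)},
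\qquad \rho_G(Q):=\lambda_{\max}(G^{-1/2}QG^{-1/2}).
\end{align*}
Since $\|Qy\|_2^2\le\rho_G(Q)\|y\|_G^2$, Minkowski's inequality applied to $QY=QX+Q(Y-X)$ gives the upper bound in
\begin{equation}\label{eq:sandwich}
\tr(\Sn Q)\le\Phi_{n,\delta}^G(Q)\le\mathcal J_{n,\delta}^G(Q)^2,
\qquad Q\in\mathcal G_s.
\end{equation}
The lower bound follows by taking $\mathbb P=\Pn$. The adaptive estimator minimises the surrogate after $G$ and $\delta$ have been chosen from the data.

\section{Calibration of the radius}\label{sec:cal}

\begin{assumption}\label{ass:one}
The data and the transport matrices satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item The $X_i$ are i.i.d., with $\E X_1=0$ and $\E\|X_1\|_2^4<\infty$. The eigenvalues $\theta_1\ge\cdots\ge\theta_p$ of $\Sigma:=\E X_1X_1^\top$ satisfy $\theta_r>\theta_{r+1}$.
\item The random matrices $\Gn$ are symmetric positive definite, and $\Gn\pto G$ for a deterministic positive definite $G$.
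\end{enumerate}
\end{assumption}

Choose an orthogonal matrix $\Gamma=[U_\star,\Up]$ such that $\Gamma^\top\Sigma\Gamma=\operatorname{diag}(\Lambda_1,\Lambda_2)$, where $\Lambda_1=\operatorname{diag}(\theta_1,\ldots,\theta_r)$ and $\Lambda_2=\operatorname{diag}(\theta_{r+1},\ldots,\theta_p)$. Put $\Pi_\star:=U_\star U_\star^\top$ and $Q_\star:=I_p-\Pi_\star$. The estimating function
\[
h(x):=\vect(\Up^\top xx^\top U_\star)\in\R^{rs}
\]
has $\E h(X_1)=0$. With $J(x)$ its Jacobian, define
\[
\Sigma_h:=\Var h(X_1),\qquad A_G:=\E\{J(X_1)G^{-1}J(X_1)^\top\}.
\]

\begin{remark}
XWY also assume that $A_G$ is positive definite and that the eigenvalues of $\Gn$ lie in a fixed compact subset of $(0,\infty)$ with probability tending to one. The first condition follows from the eigengap, by \eqref{eq:AG} below, and the second follows from Assumption~\ref{ass:one}(ii).
\end{remark}

Fix $\alpha\in(0,1)$. For $S$ positive semidefinite and $A$ positive definite, let $q(S,A)$ be the $(1-\alpha)$-quantile of $\sum_{j=1}^{rs}\lambda_j\chi^2_{1,j}$. Here the $\lambda_j$ are the eigenvalues of $S^{1/2}A^{-1}S^{1/2}$ and the $\chi^2_{1,j}$ are independent $\chi_1^2$ variables. This sum has the law of $\zeta^\top A^{-1}\zeta$ for $\zeta\sim N(0,S)$.

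Let $[\widehat U_n,\widehat U_{n,\perp}]$ be any preliminary orthonormal basis with $\widehat\Pi_n^{(0)}:=\widehat U_n\widehat U_n^\top\pto\Pi_\star$. Let $\widehat h$ and $\widehat J$ be $h$ and $J$ computed in this basis. Write $\widehat\Sigma_{h,n}$ for the empirical covariance matrix of the $\widehat h(X_i)$, and put $\widehat A_n:=n^{-1}\sum_i\widehat J(X_i)\Gn^{-1}\widehat J(X_i)^\top$. The plug-in radius and its population constant are
\[
\dn:=\sqrt{q(\widehat\Sigma_{h,n},\widehat A_n)/n},
\qquad
\tau_\alpha:=\sqrt{q(\Sigma_h,A_G)}.
\]

\begin{theorem}\label{thm:radius}
Under Assumption~\ref{ass:one}, $A_G$ is positive definite and $\sqrt n\,\dn\pto\tau_\alpha$.
\end{theorem}

Theorem~\ref{thm:radius} is all that Section~\ref{sec:theory} uses about the radius. The reason for choosing this radius is given by the next result, which concerns the profile statistic
\[
R_n:=\inf\{W_{2,\Gn}^2(\mathbb P,\Pn):\ \E_{Y\sim\mathbb P}\,h(Y)=0\}.
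\]

\begin{theorem}\label{thm:profile}
Under Assumption~\ref{ass:one}, $nR_n\Rightarrow Z_h^\top A_G^{-1}Z_h$, where $Z_h\sim N(0,\Sigma_h)$. If $\Sigma_h\ne0$, then $\Pr(\sqrt{R_n}\le\dn)\to1-\alpha$.
\end{theorem}

The proviso $\Sigma_h\neq0$, which is implicit in Theorem 4 of XWY, cannot be dropped from the coverage statement: if $\Sigma_h=0$, then $R_n=0$ almost surely.

\section{Asymptotic theory}\label{sec:theory}

Write $\mathcal J_n:=\mathcal J_{n,\dn}^{\Gn}$, and let $\Qn\in\argmin_{Q\in\mathcal G_s}\mathcal J_n(Q)$ be any measurable choice of minimiser. For a $p\times p$ matrix $M$, the symbols $M_{11},M_{12},M_{21},M_{22}$ denote the blocks of $\Gamma^\top M\Gamma$, with $M_{12}$ of size $r\times s$. For $K\in\R^{r\times s}$, the orthogonal projector onto the column space of $\Gamma\binom{K}{I_s}$ is
\begin{equation}\label{eq:chart}
Q(K):=\Gamma\begin{pmatrix}KNK^\top&KN\\ NK^\top&N\end{pmatrix}\Gamma^\top,
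\qquad N:=(I_s+K^\top K)^{-1}.
\end{equation}

\begin{assumption}\label{ass:two}
The residual variance $a_\star:=\tr\Lambda_2$ is positive, and the largest eigenvalue $\ell_\star$ of $G^{-1/2}Q_\star G^{-1/2}$ is simple.
\end{assumption}

Note that $\ell_\star>0$, since $Q_\star\ne0$. Let $v_\star$ be a unit eigenvector for $\ell_\star$, put $w_\star:=G^{-1/2}v_\star$, and define
\[
g_G:=\ell_\star^{-1/2}(w_\star w_\star^\top)_{12},\qquad
Z_n:=a_\star^{-1/2}\sqrt n\,(\Sn)_{12},\qquad
H_\star\Xi:=a_\star^{-1/2}(\Lambda_1\Xi-\Xi\Lambda_2).
\]
The operator $H_\star$ multiplies the $(i,j)$ entry of $\Xi\in\R^{r\times s}$ by $a_\star^{-1/2}(\theta_i-\theta_{r+j})>0$, so it is invertible. Its matrix on $\vect\Xi$ is $\mathcal H_\star:=a_\star^{-1/2}(I_s\otimes\Lambda_1-\Lambda_2\otimes I_r)$. Finally, let $Z$ be a random $r\times s$ matrix with
\[
\vect Z\sim N(0,\Omega_Z),\qquad
\Omega_Z:=a_\star^{-1}\Var\{\vect(U_\star^\top X_1X_1^\top\Up)\}.
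\]

\begin{theorem}[XWY, Theorems 6--8]\label{thm:main}
Under Assumptions~\ref{ass:one} and \ref{ass:two}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Qn\pto Q_\star$, and with probability tending to one $\Qn=Q(\Kn)$ for a unique $\Kn\in\R^{r\times s}$.
\item $\Kn=O_p(n^{-1/2})$, and
\[
\sqrt n\,\Kn\Rightarrow\Xi_{\infty,\alpha}:=-H_\star^{-1}(Z+\tau_\alpha g_G).
\]
Thus $\vect(\sqrt n\,\Kn)\Rightarrow N\{-\tau_\alpha\mathcal H_\star^{-1}\vect g_G,\ \mathcal H_\star^{-1}\Omega_Z(\mathcal H_\star^{-1})^\top\}$.
\item With $\widehat\Pi_n:=I_p-\Qn$,
\[
\sqrt n(\Qn-Q_\star)=-\sqrt n(\widehat\Pi_n-\Pi_\star)\Rightarrow
\Gamma\begin{pmatrix}0&\Xi_{\infty,\alpha}\\ \Xi_{\infty,\alpha}^\top&0\end{pmatrix}\Gamma^\top.
\]
\end{enumerate}
\end{theorem}

The proof explains the form of the limit. With probability tending to one, $\Qn$ commutes with a matrix
\[
M=\Sn+n^{-1/2}\bigl\{\tau_\alpha\sqrt{a_\star/\ell_\star}\;w_\star w_\star^\top+o_p(1)\bigr\}.
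\]
The estimator therefore behaves like ordinary PCA after a small amount of variance has been added in the direction $w_\star$. The off-diagonal block of $\Sn$ produces $Z$, and that of the added term produces the drift.

\begin{remark}\label{rem:extra}
Two further results of XWY are by-products, proved in Section~\ref{supp:extra}. First, any minimiser of the exact risk $\Phi_{n,\dn}^{\Gn}$ converges in probability to $Q_\star$. Second, their local expansion (Theorem 5), which we do not use, holds: uniformly over bounded sets of $\Xi$,
\begin{equation}\label{eq:lqe}
n\bigl[\mathcal J_n\{Q(n^{-1/2}\Xi)\}-\mathcal J_n(Q_\star)\bigr]
=\langle Z_n+\tau_\alpha g_G,\Xi\rangle_F+\tfrac12\langle\Xi,H_\star\Xi\rangle_F+o_p(1).
\end{equation}
\end{remark}

\section{Discussion}\label{sec:disc}

The limit theory of the adaptive surrogate estimator reduces to consistency and one invariant-subspace equation. Global optimality is used only for consistency, so Theorem~\ref{thm:main} also holds for any consistent sequence of local minimisers. Likewise, the plug-in radius may be replaced by any nonnegative $\widehat\delta_n$ with $\sqrt n\,\widehat\delta_n\pto\tau<\infty$, with $\tau$ in place of $\tau_\alpha$.

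Like the original proof, ours needs a fixed dimension and a simple eigenvalue $\ell_\star$. We make no claim about the limit distribution of the exact DRO minimiser.

\clearpage
\section*{Supplementary material}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Overview}

The whole proof of Theorem~\ref{thm:main} consists of Section~\ref{supp:radius}, which proves Theorem~\ref{thm:radius}, and Section~\ref{supp:main}. Sections~\ref{supp:profile} and \ref{supp:extra} prove Theorem~\ref{thm:profile} and Remark~\ref{rem:extra}, and are not needed for it. Notation is as in the main text.

\section{RWPI calibration: proofs of Theorems \ref{thm:radius} and \ref{thm:profile}}

For $b=\vect B$ with $B\in\R^{s\times r}$, define the symmetric matrix $L_b:=\Up BU_\star^\top+U_\star B^\top\Up^\top$. Then $2b^\top h(x)=x^\top L_bx$, and differentiation gives $J(x)^\top b=L_bx$. Hence, for all $b,c\in\R^{rs}$,
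\begin{equation}\label{eq:AG}
c^\top A_Gb=\tr(L_cG^{-1}L_b\Sigma),
\qquad
b^\top A_Gb\ge\frac{\tr(L_b^2\Sigma)}{\lambda_{\max}(G)}\ge\frac{\theta_r\|b\|_2^2}{\lambda_{\max}(G)}.
\end{equation}
The last step uses $\tr(L_b^2\Sigma)=\tr(B^\top B\Lambda_1)+\tr(BB^\top\Lambda_2)$.

\subsection{Convergence of the radius}\label{supp:radius}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Since $\theta_r>\theta_{r+1}\ge0$, \eqref{eq:AG} shows that $A_G$ is positive definite.

Replacing $\widehat U_n$ and $\widehat U_{n,\perp}$ by $\widehat U_nO_1$ and $\widehat U_{n,\perp}O_2$, with $O_1,O_2$ orthogonal, conjugates both $\widehat\Sigma_{h,n}$ and $\widehat A_n$ by the orthogonal matrix $(O_1\otimes O_2)^\top$. This leaves $\dn$ unchanged. We may therefore use the bases obtained by Gram--Schmidt from $\widehat\Pi_n^{(0)}U_\star$ and $(I_p-\widehat\Pi_n^{(0)})\Up$, which converge in probability to $U_\star$ and $\Up$. The entries of $\widehat\Sigma_{h,n}$ and $\widehat A_n$ are fixed polynomials in the entries of these bases, the entries of $\Gn^{-1}$, and the sample moments of orders two and four. The law of large numbers now gives $(\widehat\Sigma_{h,n},\widehat A_n)\pto(\Sigma_h,A_G)$.

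Finally, $q$ is continuous. Indeed, the law of $\sum_j\lambda_j\chi^2_{1,j}$ depends weakly continuously on $(S,A)$. Its $(1-\alpha)$-quantile is unique, because the law either is a point mass at zero or has a positive density on $(0,\infty)$. The continuous mapping theorem completes the proof.
\end{proof}

\subsection{The optimal map for the profile statistic}\label{supp:profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
For $(b,S,H)$ near $(0,\Sigma,G)$, with $S$ and $H$ symmetric, define
\[
T:=(H+L_b)^{-1}H,\qquad F(b,S,H):=\vect(\Up^\top TST^\top U_\star).
\]
The map $F$ is smooth and $F(0,\Sigma,G)=0$. We have $2c^\top F=\tr(L_cTST^\top)$ and $T=I_p-H^{-1}L_b+O(\|b\|_2^2)$, so \eqref{eq:AG} gives $\partial_bF(0,\Sigma,G)=-A_G$. By the implicit function theorem there are $b_n\pto0$ such that, with probability tending to one,
\[
0=F(b_n,\Sn,\Gn)=\frac1n\sum_{i=1}^nh(X_i)-\{A_G+o_p(1)\}b_n.
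\]
The second equality comes from integrating $\partial_bF$ along the segment from $0$ to $b_n$. The central limit theorem yields $\sqrt n\,b_n\Rightarrow A_G^{-1}Z_h$.

Put $L:=L_{b_n}$ and $T_n:=(\Gn+L)^{-1}\Gn\pto I_p$. With probability tending to one, $\Gn+L$ is positive definite. For each $x$, the quadratic $y\mapsto\|y-x\|_{\Gn}^2+2b_n^\top h(y)$ is then minimised at $y=T_nx$. Let $X\sim\Pn$, with the sample held fixed. Since $\E h(T_nX)=F(b_n,\Sn,\Gn)=0$, the law of $T_nX$ is feasible for $R_n$. For any $Y$ coupled with $X$ and satisfying $\E h(Y)=0$,
\begin{align*}
\E\|Y-X\|_{\Gn}^2
&=\E\{\|Y-X\|_{\Gn}^2+2b_n^\top h(Y)\}\\
&\ge\E\{\|T_nX-X\|_{\Gn}^2+2b_n^\top h(T_nX)\}
=\E\|T_nX-X\|_{\Gn}^2.
\end{align*}
Thus the map $T_n$ is optimal. Using $T_n-I_p=-\Gn^{-1}LT_n$ and \eqref{eq:AG}, we obtain
\[
R_n=\tr(L\Gn^{-1}L\,T_n\Sn T_n^\top)=b_n^\top\{A_G+o_p(1)\}b_n,
\]
so $nR_n\Rightarrow Z_h^\top A_G^{-1}Z_h$. If $\Sigma_h\neq0$, this limit has a continuous distribution function, and the coverage statement follows from Theorem~\ref{thm:radius} and Slutsky's theorem.
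\end{proof}

\section{Asymptotics on the Grassmannian: proof of Theorem \ref{thm:main}}

\subsection{The invariant-subspace argument}\label{supp:main}

We first recall a textbook fact, with its proof.

\begin{lemma}\label{lem:eig}
Let $S$ be symmetric, with a simple largest eigenvalue and corresponding unit eigenvector $v$. For symmetric $E$, let $v_E$ be a leading unit eigenvector of $S+E$. As $E\to0$, the largest eigenvalue of $S+E$ is eventually simple, $v_Ev_E^\top\to vv^\top$, and
\[
\lambda_{\max}(S+E)=\lambda_{\max}(S)+v^\top Ev+o(\|E\|_F).
\]
\end{lemma}

\begin{proof}
Eigenvalues are continuous, so simplicity persists and every limit point of $v_E$ is $\pm v$. The Rayleigh--Ritz formula gives $v^\top Ev\le\lambda_{\max}(S+E)-\lambda_{\max}(S)\le v_E^\top Ev_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: consistency.}
For $Q\in\mathcal G_s$, the matrices $Q_{11}$ and $I_s-Q_{22}$ are positive semidefinite, and both have trace $s-\tr(QQ_\star)=\frac12\|Q-Q_\star\|_F^2$. Therefore
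\begin{equation}\label{eq:curv}
\tr(\Sigma Q)-a_\star=\tr(\Lambda_1Q_{11})-\tr\{\Lambda_2(I_s-Q_{22})\}
\ge\tfrac12(\theta_r-\theta_{r+1})\|Q-Q_\star\|_F^2.
\end{equation}
Since $\Sn\pto\Sigma$, $\Gn\pto G$ and $\dn\pto0$, optimality gives
\[
\tr(\Sigma\Qn)=\tr(\Sn\Qn)+o_p(1)\le\mathcal J_n(Q_\star)^2+o_p(1)=a_\star+o_p(1).
\]
Hence $\Qn\pto Q_\star$. The remaining statements hold with probability tending to one.

\medskip\noindent
\textbf{Step 2: $\Qn$ commutes with a rank-one update of $\Sn$.}
Put $a:=\tr(\Sn\Qn)$. Let $\ell$ be the largest eigenvalue of $\Gn^{-1/2}\Qn\Gn^{-1/2}$, let $v$ be a corresponding unit eigenvector, and put $w:=\Gn^{-1/2}v$. By Step 1 and Lemma~\ref{lem:eig}, $\ell$ is simple and
\[
(a,\ell,ww^\top)\pto(a_\star,\ell_\star,w_\star w_\star^\top).
\]
In particular $a,\ell>0$. By Lemma~\ref{lem:eig} again, $\mathcal J_n$ is differentiable at $\Qn$ as a function on symmetric matrices, with gradient
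\begin{equation}\label{eq:grad}
\frac{\Sn}{2\sqrt a}+\frac{\dn\,ww^\top}{2\sqrt\ell}=\frac{M}{2\sqrt a},
\qquad M:=\Sn+\dn\sqrt{a/\ell}\;ww^\top.
\end{equation}
Theorem~\ref{thm:radius} and the definitions of $Z_n$ and $g_G$ give
\begin{equation}\label{eq:Mlim}
M\pto\Sigma,\qquad \sqrt n\,M_{12}=a_\star^{1/2}(Z_n+\tau_\alpha g_G)+o_p(1).
\end{equation}
The matrix $C:=\Qn M-M\Qn$ is skew-symmetric, so the curve $t\mapsto e^{tC}\Qn e^{-tC}$ lies in $\mathcal G_s$. Along it, $\mathcal J_n$ is smallest at $t=0$. Differentiating there,
\[
0=\tr\{M(C\Qn-\Qn C)\}=\tr(C^2)=-\|C\|_F^2.
\]
Thus $M$ commutes with $\Qn$, and so maps the range of $\Qn$ into itself.

\medskip\noindent
\textbf{Step 3: the limit.}
By Step 1, $(\Qn)_{22}$ is invertible and $\Kn:=(\Qn)_{12}(\Qn)_{22}^{-1}\pto0$. The last $s$ columns of $\Gamma^\top\Qn\Gamma$ are then linearly independent, so they span its range. That range is therefore the column space of $\binom{\Kn}{I_s}$, which means that $\Qn=Q(\Kn)$. Uniqueness holds because \eqref{eq:chart} gives $K=Q(K)_{12}Q(K)_{22}^{-1}$. This proves (i).

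By Step 2, this column space is invariant under $\Gamma^\top M\Gamma$. In other words, the upper block of $\Gamma^\top M\Gamma\binom{\Kn}{I_s}$ equals $\Kn$ times its lower block:
\begin{equation}\label{eq:riccati}
M_{11}\Kn-\Kn(M_{22}+M_{21}\Kn)=-M_{12}.
\end{equation}
The left side is $\mathcal L_n\Kn$, where $\mathcal L_n$ is the random linear operator
\[
\mathcal L_n\Xi:=M_{11}\Xi-\Xi(M_{22}+M_{21}\Kn),\qquad \Xi\in\R^{r\times s}.
\]
Since $M\pto\Sigma$ and $\Kn\pto0$, the operator $\mathcal L_n$ converges in probability to the invertible operator $a_\star^{1/2}H_\star$. Also, $(\Sn)_{12}$ is an average of the i.i.d.\ centred, square-integrable matrices $U_\star^\top X_iX_i^\top\Up$, so $Z_n\Rightarrow Z$. By \eqref{eq:Mlim}, \eqref{eq:riccati} and Slutsky's theorem,
\[
\sqrt n\,\Kn=-\mathcal L_n^{-1}(\sqrt n\,M_{12})\Rightarrow-H_\star^{-1}(Z+\tau_\alpha g_G).
\]
This proves (ii), including the rate. Part (iii) follows because, by \eqref{eq:chart},
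\[
Q(K)-Q_\star=\Gamma\begin{pmatrix}0&K\\K^\top&0\end{pmatrix}\Gamma^\top+O(\|K\|_F^2)
\qquad\text{as }K\to0.\qedhere
\]
\end{proof}

\subsection{Proof of the claims in Remark \ref{rem:extra}}\label{supp:extra}

By \eqref{eq:sandwich}, a minimiser $\widetilde Q_n$ of the exact risk satisfies $\tr(\Sn\widetilde Q_n)\le\mathcal J_n(Q_\star)^2$. This is the only property of $\Qn$ used in Step 1, so $\widetilde Q_n\pto Q_\star$.

For \eqref{eq:lqe}, put $D:=Q(n^{-1/2}\Xi)-Q_\star$. By \eqref{eq:chart}, uniformly for bounded $\Xi$ and up to errors of order $n^{-3/2}$,
\[
D_{12}=n^{-1/2}\Xi,\qquad D_{11}=n^{-1}\Xi\Xi^\top,\qquad D_{22}=-n^{-1}\Xi^\top\Xi.
\]
The derivation of \eqref{eq:grad} and \eqref{eq:Mlim} applies uniformly to all symmetric matrices within distance $O(n^{-1/2})$ of $Q_\star$. By the mean value theorem, the left side of \eqref{eq:lqe} equals $n\langle M,D\rangle_F/(2\sqrt a)$, with $M$ and $a$ now evaluated at a point of the segment from $Q_\star$ to $Q_\star+D$. This is
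\[
\frac{2\langle\sqrt n\,M_{12},\Xi\rangle_F+\langle\Xi,M_{11}\Xi-\Xi M_{22}\rangle_F}{2\sqrt a}+o_p(1),
\]
and \eqref{eq:Mlim} gives \eqref{eq:lqe}. XWY write $\sqrt n\,\dn\,g_{\Gn}$ in place of $\tau_\alpha g_G$. The two differ by $o_p(1)$, by Theorem~\ref{thm:radius} and Lemma~\ref{lem:eig}. \qed

\end{document}
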